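\documentclass[a4paper,11pt]{article}
\usepackage[left=1.1in,right=1.1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cases}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{\textbf{Minimal speed and sharp wavefronts for a degenerate reaction-diffusion model of bacterial growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

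\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all the wavefronts of the nutrient--bacteria system of Kawasaki et al.,
\[
n_t=n_{xx}-nb,\qquad b_t=[Dnbb_x]_x+nb,
\]
for every $D>0$. There is a critical diffusivity $D_*\in(1,7/6)$. If $D\le D_*$, every positive speed is admissible and no wavefront is sharp. If $D>D_*$, the admissible speeds form a half-line $[c_*(D),+\infty)$ with $c_*(D)>0$, and the wavefront is sharp exactly at the minimal speed. Hence the sharp wavefront conjectured by Malaguti and Sovrano exists if and only if $D>D_*$, in agreement with a transition found numerically by Brezin, Shaffer and Korolev. The function $c_*$ is smooth and increasing, vanishes linearly at $D_*$, and equals $\kappa\sqrt D+O(D^{-1/2})$ for large $D$, with $0.69<\kappa<0.72$. The proofs rest on a reduction that stays regular at zero speed, on a priori estimates for sharp profiles, and on an invariant cone for the linearized equations.
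\end{abstract}

\section{Introduction and main results}\label{sec-1}

This paper concerns the system
\begin{subnumcases}{\label{eq-sys}}
n_t=D_nn_{xx}-nb,\\
b_t=[D_bnbb_x]_x+nb,
\end{subnumcases}
proposed in~\cite{KMMUS} for colonies of \emph{Bacillus subtilis} on agar. The unknowns are the nutrient concentration $n(x,t)$ and the bacterial density $b(x,t)$, with $x\in\R$ and $t\ge0$. The mobility of the bacteria vanishes with either unknown, so a colony may have a well-defined edge. A colony that advances steadily into fresh medium is described by a traveling wave
\[
n(x,t)=\eta(x-ct),\qquad b(x,t)=\beta(x-ct).
\]
The basic questions are which speeds $c$ occur, and for which of them the profile has an edge, that is, is sharp.

Both questions have been answered for an immobile nutrient. The case $D_n=0$ was studied in~\cite{SMGA} and, with more general nonlinearities, in~\cite{MHST}. By the main theorem of~\cite{MHST}, when $D_n=0$ and $D_b=1$ there is a number $\kappa\in[1/\sqrt{12},2]$ such that a wavefront exists if and only if $c\ge\kappa$, and it is sharp if and only if $c=\kappa$. We keep this meaning of $\kappa$ throughout.

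When $D_n>0$, a rescaling of $x$ allows us to take
\[
D_n=1\quad\text{and}\quad D_b=D>0,
\]
as we do from now on. The closest work is that of Malaguti and Sovrano~\cite{MS}. They constructed a unique semi-wavefront for each $c>0$. They also proved that it extends to a wavefront when $c\ge c_0$, where $c_0\le2\sqrt{De^D}$ is the threshold of an auxiliary scalar problem, and that every wavefront has speed $c>\max\{0,\sqrt{D/15}-1\}$. The intermediate speeds were left undecided, and they conjectured that there is a threshold speed carrying a sharp wavefront. More recently, Brezin, Shaffer and Korolev~\cite{BSK} observed in simulations that a colony advances linearly in time only if $D$ exceeds a value close to~$1$, and like $\sqrt t$ otherwise. They supported this by numerical shooting and by an approximate calculation, which gives the speed $(D-1)/\sqrt D$. We are not aware of a proof of this transition, or of the existence of a sharp wavefront for any value of $D$.

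The main obstacle is that~\eqref{eq-sys} has no comparison principle, so there is no evident monotonicity with respect to $c$. The non-degenerate system $n_t=D_nn_{xx}-g(n)b$, $b_t=b_{xx}+g(n)b$ shows that the difficulty is real. Its admissible speeds form a half-line if $g(n)=n$ or if $D_n<1$ (see~\cite{BN,Ma}), but for $D_n>1$ and suitable $g$ they form a disconnected set (see~\cite{Bo}).

With $\xi=x-ct$ and $'=\dd/\dd\xi$, the profile equations are
\begin{subnumcases}{\label{eq-tw}}
\eta''+c\eta'-\eta\beta=0,\label{eq-n}\\
(D\eta\beta\beta')'+c\beta'+\eta\beta=0,\label{eq-b}
\end{subnumcases}
and the boundary conditions are
\begin{equation}\label{eq-bc}
(\eta,\beta)(-\infty)=(0,1),\qquad(\eta,\beta)(+\infty)=(1,0).
\end{equation}
We use the weak formulation of~\cite{MS}, but we do not assume that the profiles are monotone.

\begin{definition}[Wavefront]
A \emph{wavefront} of~\eqref{eq-sys} with speed $c\in\R$ is a pair of functions $\eta,\beta\colon\R\to[0,+\infty)$ satisfying~\eqref{eq-bc} such that $\eta\in C^2(\R)$ solves~\eqref{eq-n}, $\beta^2$ is locally absolutely continuous, and~\eqref{eq-b} holds in the sense of distributions, with $\beta\beta'=\frac12(\beta^2)'$.
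\end{definition}

\begin{definition}[Classical and sharp wavefront]
A wavefront is \emph{classical} if $\beta\in C^2(\R)$. It is \emph{sharp} if there is $\tau\in\R$ such that $\beta(\tau)=0$, $\beta\in C^2(\R\setminus\{\tau\})$, and $\beta$ is not differentiable at $\tau$.
\end{definition}

Our first result classifies the wavefronts for all values of $c$ and $D$.

\begin{theorem}\label{th-1}
There exist a number $D_*$ with
\[
1<D_*<\frac76
\]
and a function $c_*\colon[D_*,+\infty)\to[0,+\infty)$, vanishing exactly at $D_*$, with the following properties.
\begin{enumerate}[label=$(\roman*)$,nosep]
\item If $0<D\le D_*$, system~\eqref{eq-sys} has a wavefront with speed $c$ if and only if $c>0$. All these wavefronts are classical.
\item If $D>D_*$, system~\eqref{eq-sys} has a wavefront with speed $c$ if and only if $c\ge c_*(D)$. It is sharp if $c=c_*(D)$ and classical if $c>c_*(D)$.
\end{enumerate}
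For each admissible speed the wavefront is unique up to shifts, and it satisfies $\eta'>0$ in $\R$ and $\beta'<0$ wherever $\beta>0$.
\end{theorem}

Thus the conjecture of~\cite{MS} is true for $D>D_*$ and false for $D\le D_*$. The second result describes the minimal speed.

\begin{theorem}\label{th-2}
The function $c_*$ is of class $C^\infty$ on $[D_*,+\infty)$ and satisfies there
\begin{equation}\label{eq-slope}
\frac{c_*}{2D}<\frac{\dd c_*}{\dd D}<\frac{\sqrt{c_*^2+4}}{2D}.
\end{equation}
For every $D>D_*$,
\begin{equation}\label{eq-bounds}
\kappa\sqrt D-\frac1{\kappa\sqrt D}<c_*(D)<\min\left\{\kappa\sqrt D,\ \frac{D-D_*}{\sqrt{D_*D}}\right\}.
\end{equation}
Moreover, $12/25<\kappa^2<16/31$, so that $0.69<\kappa<0.72$.
\end{theorem}

In particular, $c_*$ has a simple zero at $D_*$, and $c_*(D)/\sqrt D$ increases to $\kappa$ as $D\to+\infty$. The approximate speed $(D-1)/\sqrt D$ of~\cite{BSK} turns out to be a strict upper bound, and the approximate critical value $1$ a strict lower bound.

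Several ingredients come from~\cite{MS}: the first integral of~\eqref{eq-tw}, the limit and the upper bound for $\eta'/\eta$, the use of a center manifold at $-\infty$, and the alternative between classical and sharp profiles. We prove them again because we need smooth dependence on $(c,D)$ up to and including $c=0$. The new step is to show that, near any sharp profile, increasing $D$ or decreasing $c$ destroys the wavefront, while the opposite changes make it classical.

The paper is arranged as follows. In Section~\ref{sec-2} we reduce~\eqref{eq-tw} to a first-order system on a bounded interval. Section~\ref{sec-3} contains the estimates for sharp profiles, and Section~\ref{sec-4} studies their perturbations. Theorems~\ref{th-1} and~\ref{th-2} are proved in Section~\ref{sec-5}.

\section{Preliminary properties}\label{sec-2}

We take $m=\eta+\eta'/c$ as the independent variable and $u=\eta/c$ as an unknown. As Proposition~\ref{prop-equiv} will show, this leads to the problem
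\begin{equation}\label{eq-red}
\begin{cases}
u\beta\,\dot u=m-cu,\qquad Du^2\beta^2\,\dot\beta=1-m-\beta,&0<m<1,\\
u>0,\quad\beta>0,&0<m<1,\\
u(0^+)=0,\quad\beta(0^+)=1,
\end{cases}
\end{equation}
where the dot denotes $\dd/\dd m$. Problem~\eqref{eq-red} makes sense for every real $c$, and the case $c=0$ will determine $D_*$. We set
\[
\lambda=\lambda(c):=\frac{2}{c+\sqrt{c^2+4}},\qquad A:=D\lambda^2,
\]
and note that
\begin{equation}\label{eq-lambda}
c=\frac1\lambda-\lambda,\qquad2\lambda+c=\sqrt{c^2+4},\qquad\frac{\dd\ln\lambda}{\dd c}=-\frac1{\sqrt{c^2+4}}.
\end{equation}

We use the following standard result (see~\cite{Ke,Va}). Let $P$ be an equilibrium of a $C^k$ vector field, with $1\le k<\infty$. In a suitable neighborhood of $P$ there is a locally invariant $C^k$ manifold, called center-stable, which is tangent at $P$ to the generalized eigenspace of the eigenvalues with non-positive real part, and which contains every forward half-orbit that stays in that neighborhood. Reversing time gives a center-unstable manifold. Parameters are treated as variables with zero derivative.

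\subsection{The reduced problem}

\begin{proposition}\label{prop-red}
For every $c\in\R$ and $D>0$, problem~\eqref{eq-red} has a unique solution. It extends to a $C^\infty$ function of $(m,c,D)\in[0,1)\times\R\times(0,+\infty)$, and
\begin{equation}\label{eq-exp}
u=\lambda m+O(m^2),\qquad\beta=1-m+Am^2+O(m^3)\qquad\text{as }m\to0^+.
\end{equation}
Moreover, $\dot u>0$, $\dot\beta<0$ and $1-m<\beta<1$ in $(0,1)$.
\end{proposition}

\begin{proof}
Put $U:=u/m$ and $Z:=\beta-1+m$.

\smallskip\noindent\textit{Step 1: every solution satisfies $U(0^+)=\lambda$.} We have
\[
m\,\frac{\dd(U^2)}{\dd m}=2\left(\frac{1-cU}{\beta}-U^2\right).
\]
Fix $\varepsilon\in(0,\lambda)$. Since $\beta(0^+)=1$, there are $\delta,m_0>0$ such that, for $m\le m_0$, the right-hand side is at least $\delta$ if $U\le\lambda-\varepsilon$, and at most $-\delta$ if $U\ge\lambda+\varepsilon$. If one of these two conditions on $U$ holds at some point of $(0,m_0]$, it therefore holds for all smaller $m$. In the first case $U$ vanishes at a positive $m$, which is impossible. In the second case $U(0^+)=+\infty$. But then $\dot u=(1/U-c)/\beta$ is bounded near $0$, and so is $u/m$, a contradiction.

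\smallskip\noindent\textit{Step 2: the solution near $m=0$.} Introduce a time $s$ by
\begin{equation}\label{eq-s}
m_s=Du^2\beta^2,
\end{equation}
where the subscript denotes differentiation. With $\beta=1-m+Z$, the equations become
\[
m_s=Dm^2U^2\beta^2,\qquad U_s=DmU\beta\,(1-cU-U^2\beta),\qquad Z_s=Dm^2U^2\beta^2-Z,
\]
together with $c_s=D_s=0$. At an equilibrium $(m,U,Z,c,D)=(0,\lambda(\bar c),0,\bar c,\bar D)$ the Jacobian matrix is $\mathrm{diag}(0,0,-1,0,0)$. For any $k$ there is thus a center-unstable manifold $Z=\zeta(m,U,c,D)$ of class $C^k$. It contains the nearby equilibria with $m=Z=0$, so $\zeta=0$ for $m=0$. On this manifold, division by $DmU^2\beta^2$ gives the vector field
\[
\left(m,\ \frac{1-cU-U^2\beta}{U\beta}\right),\qquad\beta=1-m+\zeta(m,U,c,D),
\]
in the $(m,U)$-plane. It has a saddle at $(0,\lambda)$, with eigenvalues $1$ and $-(2\lambda+c)/\lambda$, whose stable direction is the $U$-axis. The unstable manifold is a graph $U=U(m,c,D)$, of class $C^k$ in all variables, and it solves~\eqref{eq-red} for small $m$. Conversely, by Step~1, any solution of~\eqref{eq-red} tends to $(0,\lambda,0,c,D)$ as $s\to-\infty$. Hence, for small $m$, it lies on $Z=\zeta$ and on the unstable manifold of the saddle. This proves uniqueness and, since $k$ is arbitrary, smoothness. The expansions~\eqref{eq-exp} follow from $U(0)=\lambda$ and $Z=Du^2\beta^2(1-\dot Z)$.

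\smallskip\noindent\textit{Step 3: continuation.} By~\eqref{eq-exp}, the functions $Z$ and $m-cu$ are positive for small $m$. Each of them has derivative $1$ at any of its zeros, so both stay positive. Thus $\dot u>0$, $\dot\beta<0$ and $1-m<\beta<1$. Since also $\dot u\le(1/u+|c|)/(1-m)$, the solution extends to $(0,1)$, where it depends smoothly on the parameters.
\end{proof}

From now on $(c,D)$ ranges in $\cP:=[0,+\infty)\times(0,+\infty)$, and $(u,\beta)$ denotes the solution of~\eqref{eq-red}. We define
\begin{equation}\label{eq-def}
\theta:=1-\frac{1-m}{\beta}\in(0,1),\qquad F:=Du^2\beta,\qquad p:=\frac mu-c=\beta\dot u>0,\qquad\Omega:=\frac up.
\end{equation}
For a wavefront, $p=\eta'/\eta$, and $\theta$ is the ratio of the bacterial velocity $-D\eta\beta'$ to the wave speed. By~\eqref{eq-exp}, $p(0^+)=\lambda$, and both $\theta$ and $F$ equal $Am^2+O(m^3)$. From~\eqref{eq-red} we obtain
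\begin{equation}\label{eq-Fm}
\dot F=2D(m-cu)-\frac\theta\beta,\qquad\dot\beta=-\frac\theta F.
\end{equation}
In the time $s$ of~\eqref{eq-s}, for which $m_s=F\beta$, we have
\begin{equation}\label{eq-flow}
u_s=Fp,\qquad\beta_s=-\theta\beta,\qquad\theta_s=F-\theta(1-\theta),\qquad F_s=F\left(\frac{2F}\Omega-\theta\right).
\end{equation}

\begin{lemma}\label{lem-p}
For every $(c,D)\in\cP$, the following hold in $(0,1)$:
\begin{enumerate}[label=$(\roman*)$,nosep]
\item $0<p<\lambda$, and consequently $u>\lambda m$ and $cu<m$;
\item $\Omega<m/\beta$ and $\Omega_s>F$;
\item if $c=0$, then $\Omega_s<2F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W:=p(p+c)-\beta$. Then $W(0^+)=0$ and
\[
\dot p=-\frac{W}{u\beta},\qquad\dot W=-\frac{2p+c}{u\beta}\,W-\dot\beta.
\]
Hence $\dot W>0$ wherever $W\le0$. If $W(m_1)\le0$, then $W$ is negative and increasing in $(0,m_1)$, contrary to $W(0^+)=0$. So $W>0$ and $p$ is strictly decreasing, which gives~$(i)$. The inequality $W>0$ reads $pm/u>\beta$, that is, $\Omega<m/\beta$. Finally, $\Omega_s=F(1+W/p^2)$, and $W<p^2$ when $c=0$.
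\end{proof}

We sort the parameters according to the behavior of the solution at $m=1$:
\begin{align*}
\cC&:=\{(c,D)\in\cP\colon\beta(1^-)=0,\ \theta(1^-)=0\},\\
\cS&:=\{(c,D)\in\cP\colon\beta(1^-)=0,\ \theta(1^-)=1\},\\
\cN&:=\{(c,D)\in\cP\colon\beta(1^-)>0\}.
\end{align*}

\begin{lemma}\label{lem-three}
The following hold.
\begin{enumerate}[label=$(\roman*)$,nosep]
\item $\cP=\cC\cup\cS\cup\cN$, and $F(1^-)=0$ for parameters in $\cC\cup\cS$.
\item Let $\vartheta\in(0,1)$. If $\theta\le\vartheta$ and $F+2D(1-m)<\vartheta(1-\vartheta)$ at some point $m_1\in(0,1)$, then $(c,D)\in\cC$. In particular, $(c,D)\in\cC$ whenever $D\le1/8$.
\item The sets $\cC$ and $\cN$ are open in $\cP$.
\item For parameters in $\cS$, the limit $u_1:=u(1^-)$ is finite and $\beta^2/(1-m)\to2/(Du_1^2)$ as $m\to1^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq-Fm}, the function $F+2D(1-m)$ decreases strictly from the value $2D$. In particular, $F_1:=F(1^-)$ exists and is finite.

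To prove~$(i)$, assume $\beta(1^-)=0$. Since $\beta_s\ge-\beta$, we have $s\to+\infty$ as $m\to1^-$. Suppose that $F_1>0$. Then $\theta_s\ge F-\theta$ gives $\liminf\theta\ge F_1$, and so $F_s/F\le2D\beta-\theta\le-F_1/2$ for large $s$, which is absurd. Hence $F_1=0$. If $\theta$ does not tend to $1$, there is $\vartheta\in(0,1)$ such that $\theta\le\vartheta$ at arbitrarily large times. Once $F<\vartheta(1-\vartheta)$, the level $\vartheta$ cannot be crossed upwards. Thus eventually $\theta_s\le F-(1-\vartheta)\theta$, and $\theta\to0$.

Under the assumption of~$(ii)$, we have $F<\vartheta(1-\vartheta)$, and therefore $\theta\le\vartheta$, on all of $[m_1,1)$. This excludes $\cS$ and $\cN$, where $\theta(1^-)=1$. If $D\le1/8$, the assumption holds with $\vartheta=1/2$ and $m_1$ small.

For parameters in $\cC$, the inequalities in~$(ii)$ hold strictly with $\vartheta=1/2$ and $m_1$ close to $1$, so $\cC$ is open. For parameters in $\cN$, the derivative $\dot u=p/\beta$ is bounded, and the solution continues regularly beyond $m=1$. By continuous dependence, $\cN$ is open.

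For parameters in $\cS$ we have $|\dd\ln u/\dd\beta|=D(m-cu)/\theta\le2D$ near $m=1$, so $u_1$ is finite. Then~$(iv)$ follows from $\dd(\beta^2)/\dd m=-2\theta/(Du^2)$.
\end{proof}

\begin{proposition}\label{prop-equiv}
System~\eqref{eq-sys} has a wavefront with speed $c$ if and only if $c>0$ and $(c,D)\in\cC\cup\cS$. The wavefront is unique up to shifts, with $\eta'>0$ in $\R$ and $\beta'<0$ wherever $\beta>0$. It is classical if $(c,D)\in\cC$ and sharp if $(c,D)\in\cS$.
\end{proposition}

\begin{proof}
Let $(\eta,\beta)$ be a wavefront. As a nontrivial nonnegative solution of the linear equation~\eqref{eq-n}, $\eta$ is positive. The function $\eta'+c\eta$ is nondecreasing, so $\eta'$ has limits at $\pm\infty$, and these vanish by~\eqref{eq-bc}. Hence $c=\int_\R\eta\beta\,\dd\xi>0$, and $m:=\eta+\eta'/c$ is nondecreasing with limits $0$ and $1$. Put $u:=\eta/c$. By~\eqref{eq-b}, the function $\frac12Du(\beta^2)'+\beta+m$ is a.e.\ equal to a constant, so $\beta^2\in C^1(\R)$. The constant is $1$, since otherwise $|(\beta^2)'|\to+\infty$ at $-\infty$. Therefore
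\begin{equation}\label{eq-first}
m'=u\beta,\qquad u'=m-cu,\qquad\tfrac12Du(\beta^2)'=1-m-\beta\qquad\text{in }\R.
\end{equation}
Let $\tau$ be the first zero of $\beta$, with $\tau=+\infty$ if there is none. If $\tau$ is finite, it is a minimum point of $\beta^2$, so $m(\tau)=1$. It follows that $m=1$ and $\beta=0$ in $[\tau,+\infty)$. In both cases $m$ is a diffeomorphism of $(-\infty,\tau)$ onto $(0,1)$, and $(u,\beta)$, as a function of $m$, solves~\eqref{eq-red} with $\beta(1^-)=0$. This proves necessity. Uniqueness follows from Proposition~\ref{prop-red} and~\eqref{eq-first}. The signs of $\eta'$ and $\beta'$ follow from Proposition~\ref{prop-red} and, on $[\tau,+\infty)$, from $(e^{c\xi}\eta')'\ge0$.

Conversely, let $c>0$ and $(c,D)\in\cC\cup\cS$. Define $\xi$ by $\dd\xi=\dd m/(u\beta)$ and put $\eta:=cu$. By~\eqref{eq-exp}, $\xi$ ranges over an interval $(-\infty,\tau)$, on which~\eqref{eq-first} holds. For parameters in $\cC$ we have $u<1/c$ and $\beta\sim1-m$, so $\tau=+\infty$ and the profile is smooth. For parameters in $\cS$, Lemma~\ref{lem-three}~$(iv)$ gives $\tau<+\infty$, and
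\[
\beta'=-\frac{\theta}{Du}\to-\frac1{Du_1}\qquad\text{as }\xi\to\tau^-.
\]
In this case we continue the profile by $m=1$, $\beta=0$ and $u'=1-cu$. Then $m,\beta^2\in C^1(\R)$, $u\in C^2(\R)$, and~\eqref{eq-first} holds in $\R$. In both cases~\eqref{eq-first} implies~\eqref{eq-tw}, and $\eta'=c(m-\eta)$ gives $\eta(+\infty)=1$.
\end{proof}

\subsection{A scalar comparison result}

We say that $(V,\beta)$ is a \emph{pair} if $V\in C(0,1)$ is positive, $\beta\in C^1(0,1)$, and
\[
V\beta^2\dot\beta=1-m-\beta,\qquad1-m<\beta<1\qquad\text{in }(0,1).
\]
With $\theta$ as in~\eqref{eq-def}, the equation reads $\dd(\beta^2)/\dd m=-2\theta/V$. We call the pair \emph{sharp} if $V(1^-)\in(0,+\infty)$, $\beta(1^-)=0$ and $\theta(1^-)=1$; then $\beta^2\sim2(1-m)/V(1^-)$. Every $(c,D)\in\cP$ gives the pair $(Du^2,\beta)$, which is sharp if $(c,D)\in\cS$.

\begin{lemma}\label{lem-comp}
Let $(V_1,\beta_1)$ be a sharp pair and let $(V_2,\beta_2)$ be a pair with $V_2>V_1$ in $(0,1)$. Then $\beta_2(1^-)>0$.
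\end{lemma}

\begin{proof}
The function $\delta:=\beta_2^2-\beta_1^2$ satisfies $\delta(0^+)=0$ and
\[
\dot\delta+q\delta=2\theta_1\left(\frac1{V_1}-\frac1{V_2}\right)>0,\qquad q:=\frac{2(1-m)}{V_2\beta_1\beta_2(\beta_1+\beta_2)}>0.
\]
Thus $\dot\delta>0$ wherever $\delta\le0$, and so $\delta>0$ in $(0,1)$. It follows that $q\le(1-m)/(V_1\beta_1^3)=O((1-m)^{-1/2})$ is integrable near $1$. Hence $\delta(1^-)>0$.
\end{proof}

We apply the lemma to an explicit trial profile, in the spirit of~\cite{HR}.

\begin{lemma}\label{lem-trial}
There is a sharp pair $(V,\beta)$ with $\frac{31}{16}m^2<V<\frac{25}{12}m^2$ in $(0,1)$. Consequently, $(c,D)\in\cN$ whenever $D\lambda(c)^2\ge25/12$.
\end{lemma}

\begin{proof}
Define $\beta(m)\in(0,1)$ by $1-m=\beta^2(1+\beta-\beta^2)$. This is possible because the right-hand side has the positive derivative $\beta(2+3\beta-4\beta^2)$. With $j:=\beta-\beta^3\in(0,2/5)$, we find $m=(1-\beta)(1+j)$ and $\theta=(1-\beta)^2(1+\beta)$. We get a sharp pair by taking $V:=\theta(2+3\beta-4\beta^2)$, and
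\[
\frac{2+\frac92j}{(1+j)^2}<\frac V{m^2}=\frac{2+4j+j/(1+\beta)}{(1+j)^2}<\frac{2+5j}{(1+j)^2}.
\]
The last term is at most $25/12$, since $(1-5j)^2\ge0$. The first exceeds $31/16$, since $1+10j-31j^2>0$ on $[0,2/5]$. The final assertion follows from Lemma~\ref{lem-comp}, because $Du^2>D\lambda^2m^2$.
\end{proof}

\section{A priori estimates for sharp profiles}\label{sec-3}

In this section we write $\sigma:=\sqrt\theta$. The following bound does not involve $c$ or $D$, and this is what allows us to treat all the parameters at once.

\begin{proposition}\label{prop-H}
Let $(c,D)\in\cS$ and $H:=F/(\theta(1-\theta))$. Then $H\ge1+\sigma$ in $(0,1)$, and $H\not\equiv1+\sigma$. If $c=0$, then also $H\le2$ in $(0,1)$.
\end{proposition}

\begin{proof}
We have $H(0^+)=1$ and, by Lemma~\ref{lem-three}~$(iv)$, $H(1^-)=2$. For a positive function $G(\theta)$, put $R:=G(\theta)/F-1$. From~\eqref{eq-flow} we obtain
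\begin{equation}\label{eq-R}
R_s=\gamma R+2G\left(\frac1\Phi-\frac1\Omega\right),\qquad\text{where}\quad\gamma:=\theta-\theta(1-\theta)\frac{G_\theta}G,\quad\Phi:=\frac{2G}{G_\theta+\gamma}.
\end{equation}

\smallskip\noindent\textit{Lower bound.} Take $G=\theta(1-\theta)(1+\sigma)$. Then $R=(1+\sigma)/H-1$ tends to $0$ as $m\to1^-$, and
\[
\gamma=\frac{7\sigma^2-\sigma-2}2,\qquad\Phi=\frac{4\sigma(1+\sigma)^2}{2+5\sigma},\qquad\frac{\dd\Phi}{\dd\theta}=\frac{1+\sigma}\sigma\cdot\frac{4+12\sigma+20\sigma^2}{4+20\sigma+25\sigma^2}.
\]
In particular, $0<\dd\Phi/\dd\theta<(1+\sigma)/\sigma$. Where $R\ge0$ we have $\theta_s=F(1-1/H)\le F\sigma/(1+\sigma)$, hence $\Phi_s<F$. By Lemma~\ref{lem-p}~$(ii)$,
\begin{equation}\label{eq-cross}
(\Omega-\Phi)_s>0\qquad\text{wherever }R\ge0.
\end{equation}
Suppose that $(m_1,m_2)\subseteq(0,1)$ is a maximal interval on which $R>0$. If $m_1=0$, then $\Omega-\Phi$ tends to $0$ at $m_1$. If $m_1>0$, then $R=0$ and $R_s\ge0$ at $m_1$, so $\Omega\ge\Phi$ there by~\eqref{eq-R}. In both cases~\eqref{eq-cross} gives $\Omega>\Phi$, and hence $R_s>\gamma R$, in $(m_1,m_2)$. Therefore $R$ cannot vanish at a point $m_2<1$. If $m_2=1$, then $R$ is positive and increasing near $1$ because $\gamma\to2$, and this contradicts $R(1^-)=0$. So $R\le0$. Finally, $R\equiv0$ would give $\Omega\equiv\Phi$ by~\eqref{eq-R}, contrary to~\eqref{eq-cross}.

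\smallskip\noindent\textit{Upper bound.} Let $c=0$ and take $G=2\theta(1-\theta)$. Now $R=2/H-1$, $R(0^+)=1$, $R(1^-)=0$, $\gamma=3\theta-1$ and $\Phi=4\theta$. Suppose that $(m_1,m_2)$ is a maximal interval on which $R<0$. Then $m_1>0$, and $\Omega\le\Phi$ at $m_1$ by~\eqref{eq-R}. In $(m_1,m_2)$ we have $\theta_s>F/2$, so $\Phi_s>2F>\Omega_s$ by Lemma~\ref{lem-p}~$(iii)$. Thus $\Omega<\Phi$ and $(-R)_s>\gamma(-R)$ there, and we reach a contradiction as before.
\end{proof}

\begin{corollary}\label{cor-D}
If $(0,D)\in\cS$, then $1<D<7/6$.
\end{corollary}

\begin{proof}
Since $H>1$, the function $\theta$ increases from $0$ to $1$, and $\dd m/\beta=F\,\dd s=\frac H{H-1}\,\dd\theta$. We integrate the first equation in~\eqref{eq-Fm} and use $F(0^+)=F(1^-)=0$ to get
\[
D=\int_0^1\frac\theta\beta\,\dd m=\int_0^1\theta\,\frac H{H-1}\,\dd\theta.
\]
By Proposition~\ref{prop-H}, the last integrand lies between $2\theta$ and $\theta+\sqrt\theta$, whose integrals are $1$ and $7/6$. It coincides with neither, because $H(0^+)=1$ and $H\not\equiv1+\sigma$.
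\end{proof}

The next result is a Riccati inequality, of the kind that ensures disconjugacy of a linear second-order equation (see~\cite[Chapter~XI]{Ha}). We set
\begin{equation}\label{eq-J}
h:=\frac F\theta,\qquad B:=cDu\beta,\qquad E:=1-2\theta-B,\qquad J:=\frac34\max\{E,0\}.
\end{equation}
The function $J$ is locally Lipschitz, and $J(0^+)=3/4$.

\begin{proposition}\label{prop-Q}
If $(c,D)\in\cS$, then
\[
Q:=-J_s+E(J-F)-\frac{J^2}h\ge0\qquad\text{a.e.\ in }(0,1).
\]
\end{proposition}

\begin{proof}
Almost everywhere on the set $\{E\le0\}$ we have $J=J_s=0$, and so $Q=-EF\ge0$. Consider a point where $E>0$. There $E<1$, $\theta<1/2$ and $B=1-2\theta-E\ge0$. By~\eqref{eq-flow}, $B_s=\theta B(h/\Omega-1)$ and $\theta_s=\theta(h-1+\theta)$. Hence
\begin{equation}\label{eq-Q}
\frac43Q=\theta\left[B\left(\frac h\Omega-1\right)+2(h-1+\theta)-\frac43Eh\right]+E^2\left(1-\frac3{4h}\right).
\end{equation}
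Moreover, Proposition~\ref{prop-H} gives
\begin{equation}\label{eq-h}
h\ge(1+\sigma)(1-\sigma^2).
\end{equation}

\smallskip\noindent\textit{Case 1: $\sigma\le1/2$.} We first estimate $h/\Omega$. By Proposition~\ref{prop-H}, $\sigma_s\ge\theta(1-\sigma^2)/2$ on all of $(0,1)$. Since $\beta_s=-\theta\beta$, the function $\beta(1+\sigma)/(1-\sigma)$ is nondecreasing, and its initial value is $1$. Therefore
\[
\beta\ge\frac{1-\sigma}{1+\sigma},\qquad m=1-\beta(1-\sigma^2)\le\sigma(2-\sigma).
\]
By Lemma~\ref{lem-p}~$(ii)$, \eqref{eq-h} and $\sigma\le1/2$,
\[
\frac h\Omega>\frac{h\beta}m\ge(1-\sigma)\,\frac{1-\sigma^2}{2\sigma-\sigma^2}\ge1-\sigma.
\]
Again by~\eqref{eq-h} and $\sigma\le1/2$, we have $h-1\ge\sigma(1-\sigma-\sigma^2)\ge\frac\sigma2(1-2\theta)>0$. It follows that
\[
(h-1)\left(2-\frac43E\right)\ge\sigma(1-2\theta)\left(1-\frac23E\right)\ge\sigma B\ge B\left(1-\frac h\Omega\right).
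\]
So the square bracket in~\eqref{eq-Q} is at least $2\theta-\frac43E$. As $h>1$, we conclude that
\[
\frac43Q\ge2\theta^2-\frac43\theta E+\frac14E^2=\left(\frac E2-\frac{4\theta}3\right)^2+\frac29\theta^2>0.
\]

\smallskip\noindent\textit{Case 2: $\sigma>1/2$.} We drop the nonnegative term $\theta Bh/\Omega$ from~\eqref{eq-Q}. What remains is increasing in $h$, and $h\ge\frac32(1-\theta)$ by~\eqref{eq-h}. Substituting this value and $B=1-2\theta-E$, we get
\[
\frac43Q\ge\theta^2-(1-2\theta)\theta E+\frac{1-2\theta}{2(1-\theta)}E^2\ge\left(\theta-\frac{1-2\theta}2E\right)^2\ge0,
\]
where we used $0<1-2\theta<1$.
\end{proof}

\section{Perturbation of sharp profiles}\label{sec-4}

Throughout this section we fix $(\bar c,\bar D)\in\cS$ and an integer $k\ge3$. We first show that, near this point, the sets $\cC$, $\cS$ and $\cN$ are described by the sign of a single function $\Delta$. Then we determine the sign of suitable derivatives of $\Delta$.

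\subsection{Behavior near the edge}

\begin{lemma}\label{lem-Delta}
Let $u_1$ be the value of $u(1^-)$ for the parameters $(\bar c,\bar D)$. There is a $C^1$ function $\chi(u,\beta,c,D)$, defined near $(u_1,0,\bar c,\bar D)$, with the following property. For every $m_1<1$ close enough to $1$, the function
\begin{equation}\label{eq-Delta}
\Delta(c,D):=\left[\frac F2\bigl(1+\beta\chi(u,\beta,c,D)\bigr)-\frac{1-m}\beta\right]_{m=m_1}
\end{equation}
is of class $C^k$ in a neighborhood of $(\bar c,\bar D)$ in $\R^2$, and a point of $\cP$ in this neighborhood belongs to $\cC$, $\cS$ or $\cN$ according as $\Delta<0$, $\Delta=0$ or $\Delta>0$.
\end{lemma}

\begin{proof}
With $m=1-\beta(1-\theta)$, equations~\eqref{eq-flow} form the polynomial system
\[
u_s=Du\beta(m-cu),\qquad\beta_s=-\theta\beta,\qquad\theta_s=Du^2\beta-\theta(1-\theta),\qquad c_s=D_s=0.
\]
The orbit with parameters $(\bar c,\bar D)$ converges to the equilibrium $P=(u_1,0,1,\bar c,\bar D)$. The eigenvalues at $P$ are $0,0,0,-1,1$, and the unstable direction is the $\theta$-axis. So there is a center-stable manifold $\theta=\Theta(u,\beta,c,D)$ of class $C^k$. It contains the nearby equilibria with $\beta=0$ and $\theta=1$, so $\Theta=1$ for $\beta=0$. Its invariance means that
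\[
Du^2\beta-\Theta(1-\Theta)=Du\beta(m-cu)\Theta_u-\beta\Theta\Theta_\beta.
\]
Dividing by $\beta$ and letting $\beta\to0$, we find $\Theta_\beta=-Du^2/2$ for $\beta=0$. By Taylor's formula, $\Theta=1-\frac12Du^2\beta(1+\beta\chi)$ with $\chi\in C^{k-2}$. Thus $\Delta$ is the value of $\theta-\Theta$ at $m=m_1$, and it is of class $C^k$ by Proposition~\ref{prop-red}.

Consider the set
\[
X:=\bigl\{|u-u_1|<\varepsilon,\ \ 0<\beta<\varepsilon',\ \ |\theta-1|<\varepsilon,\ \ |c-\bar c|+|D-\bar D|<\varepsilon\bigr\},\qquad0<\varepsilon'<\varepsilon<\tfrac12.
\]
We take $\varepsilon$ so small that $\overline X$ lies in the neighborhood of $P$ associated with the manifold. Then we take $\varepsilon'$ so small that
\[
|\Theta-1|<\varepsilon\quad\text{and}\quad F+2D|1-m|<\varepsilon(1-\varepsilon)\qquad\text{in }\overline X,
\]
and that $u$ varies by less than $\varepsilon/2$ along any orbit segment in $X$. The last requirement can be met because $\beta$ decreases and $\dd u/\dd\beta$ is bounded.

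Let $m_1$ be close to $1$, and then $(c,D)\in\cP$ close to $(\bar c,\bar D)$. The solution at $m=m_1$ lies in $X$ and has $|u-u_1|<\varepsilon/2$. Its forward orbit can leave $X$ only through $\theta=1\pm\varepsilon$, and until then $\theta-\Theta$ keeps its sign. If $\Delta=0$, the orbit stays in $X$, with $\beta\to0$ and $\theta=\Theta\to1$; hence $(c,D)\in\cS$. If $\Delta\ne0$, the orbit is not on the manifold, so it leaves $X$. For $\Delta>0$ it leaves through $\theta=1+\varepsilon$. Then $m$ has crossed the value $1$ with $\beta>0$, and $(c,D)\in\cN$. For $\Delta<0$ it leaves through $\theta=1-\varepsilon$, and $(c,D)\in\cC$ by Lemma~\ref{lem-three}~$(ii)$ with $\vartheta=1-\varepsilon$.
\end{proof}

\subsection{Transversality}

\begin{proposition}\label{prop-trans}
Let $a_1,a_2\in\R$ and $\partial:=a_1\partial_c+a_2D\partial_D$. Assume that the solution with parameters $(\bar c,\bar D)$ satisfies
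\[
\rho:=(2p+c)a_2-2a_1>0\qquad\text{in }(0,1).
\]
Then $\partial\Delta(\bar c,\bar D)>0$ for every $m_1$ close enough to $1$.
\end{proposition}

\begin{proof}
All derivatives with respect to the parameters are taken at fixed $m$ and evaluated at $(\bar c,\bar D)$. With the notation~\eqref{eq-J}, put
\[
f:=\partial F,\qquad y:=\partial\ln\beta,\qquad K:=f-Jy.
\]

\smallskip\noindent\textit{Step 1: the linearized equations.} From~\eqref{eq-def} we have $\partial\theta=(1-\theta)y$ and $(Du)^2=DF/\beta$. Therefore
\begin{equation}\label{eq-var}
\partial\left(\frac\theta\beta\right)=\frac{(1-2\theta)y}\beta,\qquad2\,\partial\ln(Du)=a_2+\frac fF-y.
\end{equation}
By~\eqref{eq-Fm}, $\dot F=2Dm-2cDu-\theta/\beta$ and $\dd\ln\beta/\dd m=-\theta/(\beta F)$. We apply $\partial$ to these equations, use $m=u(p+c)$, and multiply by $m_s=F\beta$. This gives
\begin{equation}\label{eq-lin}
f_s=-Bf-EFy+Du\beta F\rho,\qquad y_s=\frac fh-(1-2\theta)y.
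\end{equation}
Where $E>0$, this system is not cooperative. In the unknowns $(K,y)$, however, it becomes
\begin{equation}\label{eq-coop}
K_s=-\left(B+\frac Jh\right)K+Qy+Du\beta F\rho,\qquad y_s=\frac Kh+\left(\frac Jh-1+2\theta\right)y
\end{equation}
almost everywhere. The coefficients are locally bounded, the forcing term is positive, and the off-diagonal coefficients $Q$ and $1/h$ are nonnegative by Proposition~\ref{prop-Q}.

\smallskip\noindent\textit{Step 2: $K>0$ and $y>0$ in $(0,1)$.} By~\eqref{eq-lambda}, $\partial A=A\rho(0^+)/\sqrt{c^2+4}$. By Proposition~\ref{prop-red}, both $f$ and $y$ equal $(\partial A)m^2+O(m^3)$. Suppose first that $\rho(0^+)>0$. Since $J(0^+)=3/4$, the functions $K$ and $y$ are positive for small $m$, and by~\eqref{eq-coop} they remain positive in $(0,1)$. If $\rho(0^+)=0$, we apply this conclusion to $(a_1,a_2+\varepsilon)$ and let $\varepsilon\to0^+$, which gives $K,y\ge0$. Then the first equation in~\eqref{eq-coop} gives $K>0$, and the second gives $y>0$.

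\smallskip\noindent\textit{Step 3: conclusion.} Near $m=1$ we have $\theta>1/2$. There $J=0$ and $f=K>0$, and $y$ is increasing by~\eqref{eq-lin}. In particular, $y$ is bounded below by a positive constant. Since $\Delta(\bar c,\bar D)=0$, the two terms in~\eqref{eq-Delta} are both equal to $1-\theta$, and
\[
\partial\Delta=(1-\theta)\left[\frac fF+y+\partial\ln(1+\beta\chi)\right]\qquad\text{at }m=m_1.
\]
By~\eqref{eq-var} and the boundedness of $u$, we have $|\partial\ln(1+\beta\chi)|\le C\beta\,(1+y+f/F)$, with $C$ independent of $m_1$. As $\beta(1^-)=0$, the bracket is positive when $m_1$ is close to $1$.
\end{proof}

\begin{corollary}\label{cor-trans}
For $m_1$ close enough to $1$, the partial derivatives of $\Delta$ at $(\bar c,\bar D)$ satisfy
\[
\Delta_D>0,\qquad2D\Delta_D+c\,\Delta_c>0,\qquad2D\Delta_D+\sqrt{c^2+4}\,\Delta_c<0.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-trans} with $(a_1,a_2)$ equal to $(0,1)$, $(\bar c,2)$ and $(-\sqrt{\bar c^2+4},-2)$. By~\eqref{eq-lambda}, the function $\rho$ is $2p+c$, $4p$ and $4(\lambda-p)$, respectively. All three are positive by Lemma~\ref{lem-p}~$(i)$.
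\end{proof}

\section{Admissible wave speeds}\label{sec-5}

We can now describe the sets $\cC$, $\cS$ and $\cN$ globally.

\begin{proposition}\label{prop-curve}
There is a $C^\infty$ function $d\colon[0,+\infty)\to(0,+\infty)$ such that $(c,D)\in\cP$ belongs to $\cC$, $\cS$ or $\cN$ according as $D<d(c)$, $D=d(c)$ or $D>d(c)$. Its derivative satisfies
\begin{equation}\label{eq-d}
c\,d'(c)<2d(c)<\sqrt{c^2+4}\;d'(c),\qquad c\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $c\ge0$. By Lemmas~\ref{lem-three} and~\ref{lem-trial}, the point $(c,D)$ lies in $\cC$ for small $D$ and in $\cN$ for large $D$. These sets are open and disjoint, so $S_c:=\{D\colon(c,D)\in\cS\}$ is nonempty and compact. By Lemma~\ref{lem-Delta} and the inequality $\Delta_D>0$, the values of $D$ just below a point of $S_c$ give points of $\cC$, and those just above give points of $\cN$. Hence $S_c$ is finite. If it had two consecutive elements, the open segment between them would lie in $\cC\cup\cN$ and meet both sets, contrary to its connectedness. So $S_c$ consists of one point $d(c)$, with $\cC$ below it and $\cN$ above it.

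By the implicit function theorem, $d$ is locally of class $C^k$, with $d'=-\Delta_c/\Delta_D$. Since $k$ is arbitrary, $d$ is smooth, and~\eqref{eq-d} follows from Corollary~\ref{cor-trans}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Let $D_*:=d(0)$. Corollary~\ref{cor-D} gives $1<D_*<7/6$. By~\eqref{eq-d} and~\eqref{eq-lambda}, we have $d'>0$ and the function $d\lambda^2$ is strictly increasing. Hence
\begin{equation}\label{eq-A}
d(c)\lambda(c)^2>D_*\qquad\text{for }c>0,
\end{equation}
and in particular $d(+\infty)=+\infty$. Thus $d$ has a smooth increasing inverse $c_*\colon[D_*,+\infty)\to[0,+\infty)$. If $D\le D_*$, then $(c,D)\in\cC$ for every $c>0$. If $D>D_*$, then $(c,D)$ belongs to $\cN$, $\cS$ or $\cC$ according as $c<c_*(D)$, $c=c_*(D)$ or $c>c_*(D)$. The theorem now follows from Proposition~\ref{prop-equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
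We have just seen that $c_*$ is smooth, and~\eqref{eq-slope} is a restatement of~\eqref{eq-d}.

Consider the sharp wavefront of~\eqref{eq-sys} with $D_n=0$ and $D_b=1$. By~\cite[Sections~1 and~2]{MHST}, it satisfies
\[
\kappa\eta'=\eta\beta>0,\qquad\eta\beta\beta'=\kappa(1-\eta-\beta)<0\qquad\text{in }(-\infty,\tau),
\]
with $\eta(\tau)=1$, $\beta(\tau)=0$ and $\beta'(\tau^-)=-\kappa$. If we take $m=\eta$ as the independent variable, then $\theta=-\eta\beta'/\kappa\to1$, and we obtain a sharp pair with $V=m^2/\kappa^2$. By Lemma~\ref{lem-comp}, the functions $V$ of two sharp pairs cannot be strictly ordered on $(0,1)$. Comparison with the pair of Lemma~\ref{lem-trial} therefore gives $31/16<\kappa^{-2}<25/12$.

Now let $D>D_*$ and $c=c_*(D)$. The pair $(Du^2,\beta)$ is sharp, and $D\lambda^2m^2<Du^2<Dm^2/c^2$ by Lemma~\ref{lem-p}~$(i)$. The same comparison, together with~\eqref{eq-A}, yields
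\[
D_*<D\lambda^2<\frac1{\kappa^2}<\frac D{c^2}.
\]
The last inequality is $c<\kappa\sqrt D$. The others say that $\sqrt{D_*/D}<\lambda<1/(\kappa\sqrt D)$. Since $c=1/\lambda-\lambda$, they give the remaining bounds in~\eqref{eq-bounds}.
\end{proof}

\begin{remark}
For arbitrary $D_n,D_b>0$, system~\eqref{eq-sys} has a sharp wavefront if and only if $D_n<D_b/D_*$, and its speed is $\sqrt{D_n}\,c_*(D_b/D_n)$. By Theorem~\ref{th-2}, this speed is strictly decreasing in $D_n$. It differs by less than $D_n/(\kappa\sqrt{D_b})$ from the minimal speed $\kappa\sqrt{D_b}$ of the model with an immobile nutrient. Our results concern traveling waves only: the stability of the sharp wavefront and the $\sqrt t$ spreading reported in~\cite{BSK} for small $D$ are not addressed here.
\end{remark}

\end{document}
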